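\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{A short proof of the limit theorems for the tail empirical process of
long memory stochastic volatility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kulik and Soulier showed that the tail empirical process of a long memory
stochastic volatility sequence has a Brownian limit at high levels and a
degenerate limit at lower ones, and that the second regime disappears when the
level is an order statistic. We give a short proof of both results. After
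finitely many Hermite terms are removed, the process converges to Brownian
motion, whatever the memory and the level. The theorems then follow by
inspecting the removed terms. One tightness argument covers all cases, and the
moment conditions on the volatility are halved.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the limit theorems of
Kulik and Soulier \cite{KS} for tail empirical processes. Theorems of this kind
are the usual route to the asymptotics of estimators built on upper order
statistics. They are classical for independent data \cite{Einmahl} and for
mixing data \cite{Drees,Rootzen}, while long memory calls for other methods.

Let $\{X_j,\,j\in\mathbb Z\}$ be a centered stationary Gaussian sequence with
covariances $\rho_j=\cov(X_0,X_j)$ and $\rho_0=1$. We suppose that it is either
\emph{weakly dependent}, meaning that $\sum_j|\rho_j|<\infty$, or \emph{long
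range dependent} (LRD), meaning that
\[
  \rho_j=j^{2H-2}\ell_0(j)\;,\qquad j\ge1\;,
\]
with $1/2<H<1$ and $\ell_0$ slowly varying. In both cases we can fix an integer
$r\ge1$ such that
\begin{equation}\label{eq:r}
  \sum_{j\in\mathbb Z}|\rho_j|^r<\infty\;.
\end{equation}
The observations are $Y_j=\sigma(X_j)Z_j$, where $\sigma\ge0$ is measurable and
the $Z_j$ are i.i.d.\ and independent of $\{X_j\}$. We write $X$, $Z$ for
independent copies of $X_1$, $Z_1$, and $F$ for the distribution function of
$Y_1$. Throughout, for some $\alpha>0$, $\epsilon>0$ and slowly varying $\ell$,
\begin{equation}\label{eq:tail}
  \bar F_Z(z)=\pr(Z>z)=z^{-\alpha}\ell(z)\;,\qquad
  0<\E[\sigma^{\alpha+\epsilon}(X)]<\infty\;.
\end{equation}
Take levels $u_n\to\infty$, put $p_n=\bar F(u_n)$, and assume that
$\nu_n=np_n\to\infty$. For $s\ge0$ let
\[
  \tilde T_n(s)=\frac1{\nu_n}\sum_{j=1}^n1_{\{Y_j>u_n(1+s)\}}\;,\quad
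  T_n(s)=\E[\tilde T_n(s)]\;,\quad T(s)=(1+s)^{-\alpha}\;.
\]
The tail empirical process is $e_n=\tilde T_n-T_n$.

The proof in \cite{KS} splits $e_n$ into its conditional mean given $\{X_j\}$
and a conditionally centered part. Each part has its own finite dimensional
limit and its own tightness argument, and the treatment of the conditional mean
depends on the strength of the memory. Random levels need a third tightness
argument and a study of second order regular variation. The extensions to
models with leverage in \cite{BIK,BGK} keep this scheme, with a martingale as
the centered part.

We cut the process at a different place. Subtracting from each indicator its
projection on the polynomials in $X_j$ of degree less than $2r$ gives
\begin{equation}\label{eq:main}
  e_n(s)=\nu_n^{-1/2}\,W_n(T_n(s))+\sum_{m=1}^{2r-1}a_n(m,s)\,\bar H_{n,m}\;,
\end{equation}
where the $a_n(m,s)$ are deterministic and the $\bar H_{n,m}$ are sample means
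of Hermite polynomials. The summands of $W_n$ satisfy the same moment
inequalities as independent variables, and $W_n$ \emph{always} converges to
Brownian motion. The finite sum needs no tightness argument, since its random
factors do not depend on $s$. The dichotomy of Section \ref{sec:tep} is then a
comparison of variances. With random levels (Section \ref{sec:random}) the
finite sum cancels, because its coefficients are almost proportional to $T$.

No result of \cite{KS} is used. We rely on Potter's bounds, Nelson's
inequality, Lindeberg's theorem, Kolmogorov's tightness criterion, and the
limit theorem for a single Hermite polynomial which defines the degenerate
limit. Several ideas are borrowed. The conditional central limit theorem and
the cancellation at random levels come from \cite{KS}. For the ordinary
empirical process, reduction to the leading Hermite term is due to Dehling and
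Taqqu \cite{DT}, and expansions with several terms appear in \cite{HH,Wu,BD};
the splitting in \cite{BD} is the closest to \eqref{eq:main}. Tightness through
fourth moments along residue classes is the method of Cs\"org\H o and Mielniczuk
\cite{CM}. The four point estimate in Lemma \ref{lem:MZ} is a weak form of
\cite[Lemma 4.5]{Taqqu77}; see also \cite{Soulier,BS}, and \cite{MZ} for a
recent use of hypercontractivity in related bounds. As we are free to remove as
many Hermite terms as we like, we can prove it in a few lines, without the
diagram formula.

\section{Results}

\subsection{Tail empirical process}\label{sec:tep}

Let $H_m$ be the Hermite polynomials, with $H_0=1$ and
$\E[H_l(X)H_m(X)]=m!\,1_{\{l=m\}}$. Put $G=\sigma^\alpha$ and, for $m\ge0$,
\begin{gather*}
  J(m)=\E[G(X)H_m(X)]\;,\qquad
  \bar H_{n,m}=\frac1{m!\,n}\sum_{j=1}^nH_m(X_j)\;,\\
  a_n(m,s)=p_n^{-1}\,\E\big[H_m(X_1)1_{\{Y_1>u_n(1+s)\}}\big]\;,\qquad
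  \pi_n(x)=\pr(\sigma(x)Z>u_n)\;.
\end{gather*}
In particular $J(0)=\E[\sigma^\alpha(X)]$ and $a_n(0,\cdot)=T_n$. We need the
following form of Breiman's lemma \cite{Breiman}, proved in Section
\ref{sec:rv}.

\begin{lem}\label{lem:breiman}
For each $m\ge0$, $a_n(m,s)\to T(s)J(m)/J(0)$ uniformly in $s\ge0$. Moreover
$\E[\pi_n(X)H_m^4(X)]=O(p_n)$ and $\E[\pi_n^2(X)]=o(p_n)$.
\end{lem}

Let $q$ be the Hermite rank of $G$, the least $m\ge1$ with $J(m)\ne0$. The next
condition is the one in \cite{KS}, whose coefficients $J_n(m,s)$ equal
$a_n(m,s)\,p_n/\bar F_Z(u_n)$.

\paragraph{Assumption (H)} For $n$ large, $a_n(m,s)=0$ for all $1\le m<q$ and
$s\ge0$.

\medskip
If $\{X_j\}$ is LRD and $q(1-H)<1/2$, then by \cite{DM,Taqqu79}
\begin{equation}\label{eq:Lq}
  \rho_n^{-q/2}\,\bar H_{n,q}\to L_q\quad\text{in distribution,}
\end{equation}
where $L_q$, normalized by this relation as in \cite{KS}, is a multiple of the
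value at time $1$ of the Hermite process of order $q$. Let $W$ be a standard
Brownian motion.

\begin{thm}\label{thm:main}
Assume \eqref{eq:tail}, $u_n\to\infty$ and $n\bar F(u_n)\to\infty$. In the LRD
case assume also {\rm(H)} and $q(1-H)\ne1/2$.
\begin{enumerate}[(i)]
\item If $\{X_j\}$ is weakly dependent, or if it is LRD and
  $n\bar F(u_n)\rho_n^q\to0$, then $\sqrt{n\bar F(u_n)}\,e_n$ converges weakly
  in $D([0,\infty))$ to $W\circ T$.
\item If $\{X_j\}$ is LRD and $n\bar F(u_n)\rho_n^q\to\infty$, then
  $\rho_n^{-q/2}e_n$ converges weakly in $D([0,\infty))$ to
  $(\E[\sigma^\alpha(X)])^{-1}J(q)\,T\,L_q$.
\end{enumerate}
\end{thm}

\subsubsection*{Remarks}
\begin{enumerate}[-]
\item This is \cite[Theorem 2.2]{KS}, except that $\sigma(X)$ needs a moment of
  order $\alpha+\epsilon$ instead of $2\alpha+\epsilon$.
\item We use the $J_1$ topology, but all approximations below are uniform on
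  the whole half-line.
\item The distribution of $Z$ may have atoms. In that case the variance of an
  increment of the conditional mean over a short interval can be proportional
  to the length of the interval, rather than to its square, and such a bound
  does not by itself control a supremum. The second moment argument of
  \cite[Section 4.3.4]{KS} does not discuss this point, and \cite{BGK} excludes
  atoms through a second order condition. This is why we work with fourth
  moments.
\end{enumerate}

\subsection{Random levels}\label{sec:random}

Let $k=k(n)$ be integers with $k\to\infty$ and $k/n\to0$, and let
$Y_{1:n}\le\dots\le Y_{n:n}$ be the order statistics. Define
\[
  \hat T_n(s)=\frac1k\sum_{j=1}^n1_{\{Y_j>Y_{n-k:n}(1+s)\}}\;,\qquad
  \hat e_n^*=\hat T_n-T\;.
\]
As in \cite{KS}, centering at $T$ is made possible by a second order condition.

\paragraph{Assumption (SO)} For all $z>0$,
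\[
  \bar F_Z(z)=cz^{-\alpha}\exp\int_1^z\frac{\eta(w)}w\,\dd w\;,
\]
where $\eta$ is measurable and $|\eta|\le C\eta^*$. The function $\eta^*$ is
bounded, nonincreasing, tends to $0$, and is regularly varying with index
$-\alpha\beta$ for some $\beta\ge0$.

\begin{thm}\label{thm:random}
Assume {\rm(SO)}, that $0<\E[\sigma^{\alpha(\beta+1)+\epsilon}(X)]<\infty$ for
some $\epsilon>0$, and that $\sqrt k\,\eta^*(F^\leftarrow(1-k/n))\to0$. Then
$\sqrt k\,\hat e_n^*$ converges weakly in $D([0,\infty))$ to $B\circ T$, where
$B$ is a Brownian bridge.
\end{thm}

This is \cite[Theorem 2.6]{KS}, without (H) and with $\alpha(\beta+1)$ in place
of $2\alpha(\beta+1)$.

\subsection{Tail index estimation}

The Hill estimator of $\gamma=1/\alpha$ is
$\hat\gamma_n=k^{-1}\sum_{i=1}^k\log(Y_{n-i+1:n}/Y_{n-k:n})$. We recover
\cite[Corollary 2.7]{KS} under the same weaker conditions.

\begin{cor}\label{cor:hill}
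In the setting of Theorem \ref{thm:random}, $\sqrt k(\hat\gamma_n-\gamma)$
converges in distribution to $\mathcal N(0,\gamma^2)$.
\end{cor}

\subsection{Second order conditions}

We do not need to transfer (SO) from $Z$ to $Y_1$. The following estimate,
which is proved in Section \ref{sec:rv} and plays no part in Theorem
\ref{thm:main}, is enough.

\begin{lem}\label{lem:so}
Under {\rm(SO)} and the moment condition of Theorem \ref{thm:random}, for each
$m\ge0$ there is a constant $C$ such that, for $n$ large and all $s\ge0$,
\[
  |a_n(m,s)-T(s)a_n(m,0)|\le C\eta^*(u_n)(1+s)^{-\alpha/2}\;.
\]
\end{lem}

\section{Proofs}

Constants $C$ may change from line to line and do not depend on $n$, $s$ or
$t$. Estimates are stated for $n$ large, and $\|\cdot\|_p$ is the $L^p$ norm.

\subsection{Gaussian long memory sequences}

Since $\E[H_l(X_i)H_m(X_j)]=m!\,\rho_{i-j}^m1_{\{l=m\}}$, we have, for $m\ge1$,
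\begin{equation}\label{eq:var}
  \E[\bar H_{n,m}^2]\le v_n(m):=\frac1n\sum_{|j|<n}|\rho_j|^m\to0\;.
\end{equation}
For $0\le\theta\le1$ let $Q_\theta f(x)=\E[f(\theta x+\sqrt{1-\theta^2}X)]$.
Then $Q_\theta H_m=\theta^mH_m$, and Nelson's inequality \cite{Nelson} states
that $\|Q_{1/\sqrt3}f\|_4\le\|f\|_2$, with norms taken under the standard
Gaussian law.

\begin{lem}\label{lem:MZ}
Let $A_j=g(X_j,\zeta_j)$, where the $\zeta_j$ are i.i.d.\ random vectors
independent of $\{X_j\}$. Suppose that $\E[A_1^4]<\infty$ and
$\E[A_1H_m(X_1)]=0$ for $0\le m<2r$. Then, with $C$ depending only on
$\{\rho_j\}$ and $r$,
\[
  \Big\|\sum_{j=1}^nA_j\Big\|_2^2\le Cn\,\E[A_1^2]\;,\qquad
  \Big\|\sum_{j=1}^nA_j\Big\|_4^2\le C\,\Big\|\sum_{j=1}^nA_j^2\Big\|_2\;.
\]
\end{lem}

\begin{proof}
Let $f(x)=\E[g(x,\zeta_1)]$. Then $\|f\|_2^2\le\E[A_1^2]$, and $f$ has no
Hermite component of degree less than $2r$. In the expectation of a product
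over distinct indices, each $A_j$ can be replaced by $f(X_j)$. Hence
$|\E[A_iA_j]|\le|\rho_{i-j}|^{2r}\|f\|_2^2$ for $i\ne j$, which gives the first
inequality.

For the second, choose $M$ with $|\rho_j|\le1/9$ for $|j|\ge M$. By the
triangle inequality it suffices to bound the sum $S$ of the $A_j$, $1\le j\le
n$, over one residue class modulo $M$. Within this class let $S_i=\sum A_j^i$,
and let $D$ be the sum of $A_{j_1}A_{j_2}A_{j_3}A_{j_4}$ over ordered
quadruples of distinct indices. Newton's identity, with $|S_3|\le S_2^{3/2}$
and $S_4\le S_2^2$, gives
\[
  S^4-D=6S^2S_2-3S_2^2-8SS_3+6S_4\le\tfrac12S^4+CS_2^2\;.
\]
As $n\|f\|_2^2\le\|\sum_{j=1}^nA_j^2\|_2$, it remains to show that
$\E[D]\le Cn^2\|f\|_2^4$.

Fix a quadruple, and put $\psi_a=\max_{b\ne a}|\rho_{j_a-j_b}|\le1/9$ and
$\theta_a=\sqrt{3\psi_a}$. The $4\times4$ matrix with unit diagonal and
off-diagonal entries $\rho_{j_a-j_b}/(\theta_a\theta_b)$ (where $0/0=0$) is
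diagonally dominant, because these entries are at most $1/3$ in modulus. It is
therefore the covariance of a centered Gaussian vector $(X_a')$. With further
independent standard Gaussian variables $X_a''$, the vector
$(\theta_aX_a'+\sqrt{1-\theta_a^2}\,X_a'')$ has the law of $(X_{j_a})$.
Integrating out the $X_a''$ and applying H\"older's and Nelson's inequalities,
\[
  \Big|\E\prod_af(X_{j_a})\Big|=\Big|\E\prod_aQ_{\theta_a}f(X_a')\Big|
  \le\prod_a\|Q_{\sqrt3\theta_a}f\|_2\le\|f\|_2^4\prod_a(9\psi_a)^r\;.
\]
Now $\prod_a\psi_a^r\le\sum_\phi\prod_a|\rho_{j_a-j_{\phi(a)}}|^r$, where
$\phi$ runs over the maps of $\{1,2,3,4\}$ to itself without fixed points. The
graph with edges $\{a,\phi(a)\}$ has no isolated vertex, so it has a spanning
forest with at most two trees. Keep one factor for each edge of the forest and
sum over the indices, starting from the leaves. The result is at most
$n^2(\sum_j|\rho_j|^r)^3$, and \eqref{eq:r} completes the proof.
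\end{proof}

\subsection{Decomposition of the tail empirical process}

We pass to the uniform scale. Let $Z_j'$ be i.i.d.\ uniform on $(0,1)$,
independent of everything else, and let
$U_j=\bar F(Y_j)+Z_j'\{F(Y_j)-F(Y_j-)\}$. This is the usual distributional
transform: $U_j$ is uniform on $(0,1)$ and, almost surely,
$1_{\{Y_j>y\}}=1_{\{U_j<\bar F(y)\}}$ for all $y$. For a bounded function $A_j$
of $X_j$ and $\zeta_j=(Z_j,Z_j')$, write
\[
  A_j^\perp=A_j-\sum_{m=0}^{2r-1}\frac{\E[A_jH_m(X_j)]}{m!}\,H_m(X_j)\;.
\]
This is an orthogonal projection. Thus $\|A_j^\perp\|_2\le\|A_j\|_2$, and Lemma
\ref{lem:MZ} applies to the $A_j^\perp$. For $0\le t\le1$ define
\begin{gather*}
  \xi_j(t)=1_{\{U_j<p_nt\}}\;,\qquad
  c_n(m,t)=p_n^{-1}\E[\xi_1(t)H_m(X_1)]\;,\\
  W_n(t)=\nu_n^{-1/2}\sum_{j=1}^n\xi_j(t)^\perp\;,\qquad
  P_n(t)=\sum_{m=0}^{2r-1}c_n(m,t)\bar H_{n,m}\;.
\end{gather*}
Then
\begin{equation}\label{eq:N}
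  N_n(t):=\frac1{\nu_n}\sum_{j=1}^n\xi_j(t)=\nu_n^{-1/2}W_n(t)+P_n(t)\;.
\end{equation}
Since $N_n(T_n(s))=\tilde T_n(s)$ and $c_n(m,T_n(s))=a_n(m,s)$, this is
\eqref{eq:main}.

We record two bounds. Note that $\E[\xi_1(1)\mid X_1]=\pi_n(X_1)$. For
$|t-t'|=d$, H\"older's inequality and Lemma \ref{lem:breiman} give
\begin{equation}\label{eq:c}
  |c_n(m,t)-c_n(m,t')|\le p_n^{-1}(p_nd)^{3/4}\,
  \big(\E[\pi_n(X)H_m^4(X)]\big)^{1/4}\le Cd^{3/4}\;,
\end{equation}
and the first inequality of Lemma \ref{lem:MZ} gives
\begin{equation}\label{eq:L2}
  \|W_n(t)-W_n(t')\|_2\le Cd^{1/2}\;.
\end{equation}
Both $W_n$ and $c_n(m,\cdot)$ vanish at $0$, and $c_n(0,t)=t$. Hence
\eqref{eq:var} and \eqref{eq:N}--\eqref{eq:L2} show that $N_n(t)\to t$ in
$L^2$.

The next statement requires neither (H) nor any relation between $u_n$ and the
memory.

\begin{prop}\label{prop:W}
There are continuous processes $V_n$, converging weakly to $W$ in $C([0,1])$,
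such that $\sup_{s\ge0}|W_n(T_n(s))-V_n(T(s))|\to0$ in probability.
\end{prop}

\subsection{Proof of Proposition \ref{prop:W} and Theorem \ref{thm:main}}

\subsubsection{Finite dimensional limits}

Let $\mathcal X$ be the $\sigma$-field generated by $\{X_j\}$. Fix finitely
many reals $\lambda_l$ and points $t_l\in[0,1]$. Put
$A_j=\sum_l\lambda_l\xi_j(t_l)$ and $f(X_j)=\E[A_j\mid\mathcal X]$. Then
$|f|\le C\pi_n$, so $\|f\|_2^2=o(p_n)$ by Lemma \ref{lem:breiman}. We have
\[
  \sum_l\lambda_lW_n(t_l)=\nu_n^{-1/2}\sum_{j=1}^n\{A_j-f(X_j)\}
  +\nu_n^{-1/2}\sum_{j=1}^nf(X_j)^\perp\;.
\]
The last term tends to $0$ in $L^2$ by Lemma \ref{lem:MZ}. Given $\mathcal X$,
the first term is a sum of independent centered variables bounded by
$C\nu_n^{-1/2}$, with total variance
\[
  \sum_{l,l'}\lambda_l\lambda_{l'}\,\E[N_n(t_l\wedge t_{l'})\mid\mathcal X]
  -\frac1{\nu_n}\sum_{j=1}^nf^2(X_j)\;.
\]
This converges in $L^1$ to
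$\sum_{l,l'}\lambda_l\lambda_{l'}(t_l\wedge t_{l'})$. Apply Lindeberg's theorem
conditionally, along subsequences on which this convergence is almost sure, and
take expectations. It follows that the finite dimensional distributions of
$W_n$ converge to those of $W$.

\subsubsection{Tightness}

Let $\Delta$ denote the increment over a subinterval of $[0,1]$ of length
$d\ge\nu_n^{-2}$. By \eqref{eq:N}--\eqref{eq:L2},
\[
  \|\Delta N_n\|_2\le C(d/\nu_n)^{1/2}+Cd^{3/4}\le Cd^{3/4}\;.
\]
By \eqref{eq:c}, the polynomial $h(X_j)=\Delta\xi_j-\Delta\xi_j^\perp$
satisfies $\|h\|_4\le Cp_nd^{3/4}$. Since
$(\Delta\xi_j^\perp)^2\le2\Delta\xi_j+2h^2(X_j)$, Lemma \ref{lem:MZ} yields
\begin{equation}\label{eq:L4}
  \|\Delta W_n\|_4^2\le C\|\Delta N_n\|_2+Cp_n^{-1}\|h\|_4^2\le Cd^{3/4}\;.
\end{equation}
Let $K=\lceil\nu_n\rceil$ and let $V_n$ interpolate $W_n$ linearly between the
points $i/K$. Then $\|V_n(t)-V_n(t')\|_4\le C|t-t'|^{3/8}$ holds for grid
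points by \eqref{eq:L4}, within a cell by linearity, and for all $t,t'$ by the
triangle inequality. As $V_n(0)=0$ and $4\cdot\frac38>1$, Kolmogorov's
criterion \cite[Theorem 12.3]{Billingsley} shows that $V_n$ is tight in
$C([0,1])$.

Let $\Delta_i$ be the increment over the $i$th cell, and let $\omega_n$ be the
largest oscillation of $P_n$ on a cell. By \eqref{eq:c},
$\omega_n=O_P(\nu_n^{-3/4})$. Because $N_n$ is nondecreasing, the oscillation
of $W_n=\sqrt{\nu_n}(N_n-P_n)$ on the $i$th cell is at most
\[
  \sqrt{\nu_n}\,(\Delta_iN_n+\omega_n)\le|\Delta_iW_n|+2\sqrt{\nu_n}\,\omega_n\;.
\]
By \eqref{eq:L4}, $\E[\max_i|\Delta_iW_n|^4]\le CK\cdot K^{-3/2}\to0$. Thus
$\sup_t|W_n(t)-V_n(t)|\to0$ in probability, and $V_n$ converges weakly to $W$.
Finally, $T_n\to T$ uniformly by Lemma \ref{lem:breiman}, so the tightness of
$V_n$ allows us to replace $T_n$ by $T$. This proves Proposition \ref{prop:W}.
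\qed

\subsubsection{The dichotomy}

It remains to look at the finite sum in \eqref{eq:main}. Its coefficients are
uniformly bounded, by Lemma \ref{lem:breiman}, and its $m$th term is
$O_P(v_n(m)^{1/2})$ uniformly in $s$, by \eqref{eq:var}.

(i) Under weak dependence, $\nu_nv_n(m)=O(p_n)\to0$ for all $m\ge1$. In the LRD
case, (H) leaves only the terms with $m\ge q$, for which $v_n(m)\le v_n(q)$.
Now $v_n(q)=O(1/n)$ if $q(1-H)>1/2$, and $v_n(q)=O(\rho_n^q)$ if $q(1-H)<1/2$
by Karamata's theorem. So again $\nu_nv_n(m)\to0$. Hence
$\sqrt{\nu_n}\,e_n=V_n\circ T+o_P(1)$ uniformly.

(ii) Here $n\rho_n^q\to\infty$, which forces $q(1-H)<1/2$. Thus
$\sum_j|\rho_j|^q=\infty$, and in particular $q<r$. Since $\rho_j\to0$, we get
$v_n(m)=o(v_n(q))=o(\rho_n^q)$ for $m>q$. Also
$\nu_n^{-1/2}=o(\rho_n^{q/2})$. Therefore, uniformly in $s$,
\[
  \rho_n^{-q/2}e_n(s)=a_n(q,s)\,\rho_n^{-q/2}\bar H_{n,q}+o_P(1)\;,
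\]
and the claim follows from Lemma \ref{lem:breiman} and \eqref{eq:Lq}. \qed

\subsection{Proof of Theorem \ref{thm:random}}

Under (SO), $Z$ has no positive atom. So $F$ is continuous on $(0,\infty)$ and,
almost surely, there are no ties among the positive $Y_j$. Choose
$u_n=F^\leftarrow(1-2k/n)$. Then $\nu_n=2k$, and $\sqrt k\,\eta^*(u_n)\to0$ by
regular variation. Put
\[
  D_n(s)=\sqrt{2k}\,\{\tilde T_n(s)-P_n(1)T(s)\}\;.
\]
Since $c_n(m,1)=a_n(m,0)$, \eqref{eq:N} and Lemma \ref{lem:so} give
\begin{equation}\label{eq:D}
  |D_n(s)-W_n(T_n(s))|\le C\sqrt k\,\eta^*(u_n)(1+s)^{-\alpha/2}
  \sum_{m=0}^{2r-1}|\bar H_{n,m}|\;.
\end{equation}
Hence $D_n=V_n\circ T+o_P(1)$ uniformly.

Let $\tau_n=Y_{n-k:n}/u_n-1$. By \eqref{eq:main}, $\tilde T_n\to T$ uniformly
in probability, so $\tau_n\to2^{1/\alpha}-1>0$ and $T(\tau_n)\to1/2$ in
probability. On the event $\{\tau_n\ge0\}$, define $s'$ by
$1+s'=(1+\tau_n)(1+s)$. Then
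\[
  \tilde T_n(\tau_n)=\tfrac12\;,\qquad \hat T_n(s)=2\tilde T_n(s')\;,\qquad
  T(s')=T(s)T(\tau_n)\;.
\]
The random factor $P_n(1)$, which carries the long memory, therefore cancels:
\begin{equation}\label{eq:cancel}
  \sqrt k\,\hat e_n^*(s)=2\sqrt k\,\{\tilde T_n(s')-T(s)\tilde T_n(\tau_n)\}
  =\sqrt2\,\{D_n(s')-T(s)D_n(\tau_n)\}\;.
\end{equation}
By the tightness of $V_n$, this equals
$\sqrt2\,\{V_n(T(s)/2)-T(s)V_n(1/2)\}+o_P(1)$ uniformly in $s$. To conclude,
note that $\sqrt2\,\{W(t/2)-tW(1/2)\}$, $0\le t\le1$, is a Brownian bridge.
\qed

\subsection{Proof of Corollary \ref{cor:hill}}

We have $\hat\gamma_n-\gamma=\int_0^\infty(1+s)^{-1}\hat e_n^*(s)\,\dd s$, and
Theorem \ref{thm:random} gives the limit of the integral over any interval
$[0,M]$. By Potter's bound \eqref{eq:potter} below,
$T_n(s)\le C(1+s)^{-\alpha/2}$. So \eqref{eq:L2} and \eqref{eq:D} yield
$\E|D_n(s)|\le C(1+s)^{-\alpha/4}$. By \eqref{eq:cancel}, on $\{\tau_n\ge0\}$,
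\[
  \sqrt k\int_M^\infty\frac{|\hat e_n^*(s)|}{1+s}\,\dd s\le
  \sqrt2\int_M^\infty\frac{|D_n(s)|}{1+s}\,\dd s
  +\sqrt2\,\gamma\,T(M)\,|D_n(\tau_n)|\;.
\]
The first term on the right has expectation $O(M^{-\alpha/4})$ uniformly in
$n$, and $D_n(\tau_n)=O_P(1)$. We may thus let $M\to\infty$, and the limit is
\[
  \int_0^\infty\frac{B(T(s))}{1+s}\,\dd s=\gamma\int_0^1\frac{B(t)}t\,\dd t\;,
\]
a centered Gaussian variable with variance $\gamma^2$. \qed

\subsection{Regular variation}\label{sec:rv}

Let $\varphi$ be bounded, nonincreasing and regularly varying with index
$-\kappa<0$, and let $\delta>0$. Potter's bounds \cite[Theorem 1.5.6]{BGT}
provide $C$ and $u_0$ such that, for $u\ge u_0$, $y>0$ and $w\ge1$,
\begin{equation}\label{eq:potter}
  \varphi(u/y)\le C\varphi(u)(1\vee y)^{\kappa+\delta}\;,\qquad
  \varphi(uw)\le C\varphi(u)w^{-\kappa+\delta}\;.
\end{equation}
(If $u/y<u_0$, use $\varphi(u/y)\le C\varphi(u_0)$ and then the bound with
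$u/u_0$ in place of $y$.)

\begin{proof}[Proof of Lemma \ref{lem:breiman}]
For fixed $x$, the ratio $G_n(x,s)=\pr(\sigma(x)Z>u_n(1+s))/\bar F_Z(u_n)$
tends to $G(x)T(s)$. The convergence is uniform in $s$, since the functions are
monotone and the limit is continuous and vanishes at infinity. By
\eqref{eq:potter}, $G_n(X,s)\le C(1\vee\sigma(X))^{\alpha+\epsilon/2}$. This
bound lies in $L^b$ for some $b\in(1,2]$, so it remains integrable when
multiplied by a polynomial in $X$. By dominated convergence,
$\E[H_m(X)G_n(X,s)]\to J(m)T(s)$ uniformly in $s$. In particular
$p_n\sim J(0)\bar F_Z(u_n)$, and the first two claims follow. For the third,
$\pi_n\le1$ gives $\E[\pi_n^2(X)]\le\E[\pi_n^b(X)]=O(p_n^b)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:so}]
Differentiating $w\mapsto w^\alpha\bar F_Z(zw)$, we obtain from (SO), for $z>0$
and $y\ge1$,
\begin{equation}\label{eq:id}
  \bar F_Z(zy)-y^{-\alpha}\bar F_Z(z)
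  =y^{-\alpha}\int_1^y\eta(zw)\bar F_Z(zw)\,w^{\alpha-1}\,\dd w\;.
\end{equation}
Apply \eqref{eq:potter} to $\varphi=\eta^*\bar F_Z$, for which
$\kappa=\alpha(\beta+1)$, and set $\varphi(\infty)=0$. With H\"older's
inequality and the moment condition, this gives, for $w\ge1$,
\[
  \E\big[|H_m(X)|\,\varphi(u_nw/\sigma(X))\big]\le C\varphi(u_nw)
  \le Cp_n\eta^*(u_n)w^{-\alpha/2}\;.
\]
Now take $z=u_n/\sigma(X)$ and $y=1+s$ in \eqref{eq:id}; the event
$\{\sigma(X)=0\}$ contributes nothing. Multiplying by $H_m(X)/p_n$ and taking
expectations,
\[
  |a_n(m,s)-T(s)a_n(m,0)|\le C\eta^*(u_n)\,y^{-\alpha}\int_1^yw^{\alpha/2-1}\,\dd w
  \le C\eta^*(u_n)\,y^{-\alpha/2}\;.\qedhere
\]
\end{proof}

\end{document}
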